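\documentclass[12pt,reqno]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\defi}[1]{\textit{#1}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cV}{\mathcal V}
\newcommand{\rS}{\mathrm S}
\newcommand{\sharpP}{\#\mathrm P}
\newcommand{\FP}{\mathrm{FP}}
\DeclareMathOperator{\per}{per}

\title{Zhang-Zhang polynomials of benzenoids and the permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}

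\begin{document}
\maketitle

\begin{abstract}
This paper determines the complexity of evaluating the Zhang-Zhang polynomial $ZZ(H,x)$, which counts the Clar covers of a benzenoid $H$ by their number of hexagons.
By the John-Sachs theorem, $ZZ(H,0)$ is a determinant.
He, Langner, Podeszwa and Witek asked whether this theorem extends to the whole polynomial.
We show that evaluating $ZZ(H,x)$ is $\sharpP$-hard at every algebraic number $x$ other than $0$ and $-1$.
In particular, counting the Clar covers of a benzenoid is $\sharpP$-complete, and an efficiently computable determinantal formula exists only if $\FP=\sharpP$.
The benzenoids in our reduction have no holes.
We construct a family whose Zhang-Zhang polynomial depends polynomially on the side lengths.
By continuing this polynomial to lengths that no benzenoid has, we cancel its leading term and find the permanent in the term that remains.
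\end{abstract}
\tableofcontents

\section{Introduction}

A \defi{benzenoid} is the graph formed by a finite set of cells of the hexagonal lattice whose union is a topological disc.
Its perfect matchings are called \defi{Kekul\'e structures}.
A \defi{Clar cover} of a benzenoid $H$ is a collection of disjoint edges and hexagons of $H$ that together contain every vertex.
We write $z(H,r)$ for the number of Clar covers with $r$ hexagons.
The \defi{Zhang-Zhang polynomial}, or \defi{Clar covering polynomial}, of $H$ is
\[
ZZ(H,x):=\sum_{r\ge0}z(H,r)x^r;
\]
see~\cite{ZZ96}.
Thus $ZZ(H,0)$ counts the Kekul\'e structures and $ZZ(H,1)$ counts all Clar covers.
The degree of $ZZ(H,x)$ is the \defi{Clar number} of $H$.

Both the constant term and the degree can be computed efficiently.
John and Sachs~\cite{JS85} expressed the number of Kekul\'e structures as a determinant whose entries count monotone paths in $H$.
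Hansen and Zheng~\cite{HZ94} formulated the Clar number as an integer program, and Abeledo and Atkinson~\cite{AA07} proved that its linear relaxation is exact.
For the whole polynomial, formulas have been obtained one family at a time; see~\cite{LW20,LW21,WPL21} and the references there.

The best studied family consists of the hexagonal flakes $O(\ell,m,n)$.
He, Langner and Witek~\cite{HLW21} conjectured a $2\times2$ determinant for $ZZ(O(2,m,n),x)$.
They observed that it resembles the John-Sachs determinant, and suggested that it belongs to a general theory.
This led to the following question.

\begin{prob}[\cite{HLW21,HLPW21}]\label{prob:JS}
Can the John-Sachs theorem be extended to Clar covers?
In other words, is there a rule that attaches to every benzenoid $H$ a matrix with determinant $ZZ(H,x)$?
\end{prob}

Some condition on the rule is needed to exclude the $1\times1$ matrix with entry $ZZ(H,x)$.
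We only ask that the matrix be computable from $H$ in polynomial time, as the John-Sachs matrix is.
Throughout, a benzenoid is given by the list of its hexagons.

Recently, Chen, Dong and Tang~\cite[Theorem~1.4]{CDT26} proved the conjectured formula for $O(2,m,n)$.
Building on work of Langner and Witek~\cite{LW21}, they showed that
\begin{equation}\label{eq:CDT}
ZZ(O(\ell,m,n),x)
=\mathcal N_{[\ell]\times[m]\times[n]}(x+1)
=\sum_{A\subseteq[\ell]\times[m]}\Omega_A^\circ(n)(1+x)^{|A|},
\end{equation}
where $\mathcal N_P$ counts the antichains of a poset $P$ by size and $\Omega^\circ_A$ is the strict order polynomial of $A$.
They then enumerated the antichains for $\ell=2$; see also Jiang~\cite{Jiang26}.
Problem~\ref{prob:JS} is not considered in these papers.
To our knowledge, neither a polynomial algorithm nor a hardness result was known for $ZZ(H,x)$ on general benzenoids.

We determine the complexity at every algebraic point.

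\begin{thm}\label{thm:main}
Let $x$ be a fixed algebraic number.
If $x\in\{0,-1\}$, then $ZZ(H,x)$ can be computed from a benzenoid $H$ in polynomial time.
For every other $x$, computing $ZZ(H,x)$ is $\sharpP$-hard under polynomial-time Turing reductions.
\end{thm}

Here an element of $\QQ(x)$ is represented by its coordinates in a fixed basis over $\QQ$.
Theorem~\ref{thm:main} settles Problem~\ref{prob:JS} as follows.

\begin{cor}\label{cor:JS}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Counting the Clar covers of a benzenoid is $\sharpP$-complete.
\item There is a polynomial-time algorithm that maps every benzenoid $H$ to a matrix over $\mathbb Z[x]$ with determinant $ZZ(H,x)$ if and only if $\FP=\sharpP$.
\end{enumerate}
\end{cor}

The main obstacle is that a benzenoid has no holes.
Reductions for planar counting problems usually lay out wires and gates along a planar graph, leaving its faces empty.
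In a benzenoid these faces must be filled by the lattice, and only the boundary can be designed.
Pak and Yang~\cite{PY13} overcame this difficulty for tilings by choosing a suitable set of tiles, but our tiles are prescribed.

We instead read the identity~\eqref{eq:CDT} of~\cite{CDT26} as a polynomial in a side length.
Its leading term is that of the Kekul\'e count, multiplied by a power of $1+x$.
We look for an obstruction in the first correction below a leading term, a step that loosely resembles the use there of antichains of defect one.
We construct benzenoids with many variable lengths.
In a small part of each, which we call a cap, the leading term vanishes at a length that need not be a positive integer.
The correction that survives is a nonzero constant exactly when $x\ne0,-1$.
With many caps we obtain an exterior product of $2$-forms, which can be made equal to a permanent.

Several other ingredients are borrowed.
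Our description of Clar covers by rods is a form of the interface theory of Langner and Witek~\cite{LW20}.
The polynomial continuation of sums over interlacing arrays follows Fischer~\cite{Fischer06}, and the integrals that we meet are of the kind studied by de Bruijn~\cite{dB55}.
The hardness of mixed discriminants and of exterior products of $2$-forms is due to Gurvits~\cite{Gurvits05} and Ivanov~\cite{Ivanov17}.
Reduction modulo many small primes was used for linear extensions by Brightwell and Winkler~\cite{BW91}.

The paper has the following structure.
Section~\ref{sec:rods} encodes Clar covers by rods.
Section~\ref{sec:family} constructs the family of benzenoids and carries out the cancellation.
In Section~\ref{sec:integrals} we show that an oracle for $ZZ(H,x)$ evaluates a class of determinantal integrals.
Section~\ref{sec:permanent} expresses the permanent through these integrals and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:JS}.
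Appendix~\ref{app:evaluation} contains the arithmetic needed to evaluate at arbitrary rational lengths.

\section{Clar covers as systems of rods}\label{sec:rods}

Throughout the paper, $x$ is a fixed algebraic number and
\[
y:=1+x.
\]

\subsection{Rows and rods}

We draw the hexagonal lattice as a brick wall on $\mathbb Z^2$.
The \defi{horizontal edges} join $(u,k)$ to $(u+1,k)$ for all $u,k$.
The \defi{vertical edges} join $(u,k)$ to $(u,k+1)$ whenever $u\equiv k\pmod2$.
The strip between the lines of heights $k$ and $k+1$ is called \defi{level $k$}.
Its hexagons have the vertex sets $\{u,u+1,u+2\}\times\{k,k+1\}$ with $u\equiv k\pmod2$.
For $a<b$ with $a\equiv b\equiv k\pmod 2$, the \defi{row} $[a,b]$ on level $k$ consists of the hexagons of that level between the abscissas $a$ and $b$.

Let $H$ be a benzenoid, written as the union of its maximal rows.
A \defi{rod} on level $k$ is an interval $[l,r]$ contained in a row on that level, with $l\equiv k\pmod2$ and $r\in\{l,l+2\}$.
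It is \defi{short}, of weight $1$, if $r=l$, and \defi{long}, of weight $x$, if $r=l+2$.
It \defi{covers} the vertices $(u,k)$ and $(u,k+1)$ with $l\le u\le r$.
Thus short rods are vertical edges and long rods are hexagons.

A \defi{track} is a component of the spanning subgraph of $H$ formed by the horizontal edges.
It is a path, which we identify with its interval $[\alpha,\beta]$ of abscissas.
A \defi{rod system} is a set of rods such that no vertex is covered twice and, on every track, each maximal subpath of uncovered vertices has even order.
Its weight is the product of the weights of its rods.

\begin{lem}\label{lem:rods}
The polynomial $ZZ(H,x)$ is the total weight of the rod systems of $H$.
On a track $[\alpha,\beta]$ that meets at least one rod, the evenness condition holds if and only if the rods alternate between the two adjacent levels, the first rod begins at an abscissa congruent to $\alpha$, and the last rod ends at an abscissa congruent to $\beta$ modulo $2$.
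\end{lem}

\begin{proof}
The vertical edges and hexagons of a Clar cover form a set of disjoint rods.
The remaining vertices are matched by horizontal edges.
A path has a perfect matching exactly when its order is even, and the matching is then unique.
This proves the first assertion.

Both ends of a rod on level $k$ have the parity of $k$.
If $[l,r]$ and $[l',r']$ are consecutive on a track, there are $l'-r-1$ vertices between them.
This number is even precisely when the two rods lie on different levels.
The subpaths before the first rod and after the last rod give the other two conditions.
\end{proof}

\begin{exm}\label{exm:row}
A single row with $h$ hexagons has two tracks of odd order.
Hence every rod system consists of one rod.
There are $h+1$ short rods and $h$ long rods, so the Zhang-Zhang polynomial is $1+yh$.
\end{exm}

In a flake $O(\ell,m,n)$ whose rows are parallel to the sides of length $n$, alternation orders the rods as the poset $[\ell]\times[m]$.
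This is the poset appearing in~\eqref{eq:CDT}.

\subsection{Summation over one rod}

Let $f(l,r)$ be a polynomial, possibly involving further variables.
For integers $p,q$ such that $q-p$ is positive and even, define
\begin{equation}\label{eq:S}
\rS_p^qf:=\sum_{l=p+1,\,p+3,\dots,\,q-1}f(l,l)
+x\sum_{l=p+1,\,p+3,\dots,\,q-3}f(l,l+2).
\end{equation}
This is the weighted sum of $f$ over the rods of parity $p+1$ lying strictly between $p$ and $q$.

\begin{lem}\label{lem:S}
Suppose that $f$ has total degree at most $\nu$, and let $\widehat f$ be its homogeneous part of degree $\nu$.
Then $\rS_p^qf$ agrees with a polynomial in $p,q$ and the further variables, of total degree at most $\nu+1$.
Its homogeneous part of degree $\nu+1$ is
\[
\frac y2\int_p^q\widehat f(t,t)\,dt.
\]
\end{lem}

\begin{proof}
Choose polynomials $\Phi$ and $\Psi$ vanishing at $t=0$ with
\[
\Phi(t+2)-\Phi(t)=f(t,t),\qquad\Psi(t+2)-\Psi(t)=f(t,t+2).
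\]
Both have total degree at most $\nu+1$, and both have $\frac12\int_0^t\widehat f(s,s)\,ds$ as their part of degree $\nu+1$.
Telescoping gives
\[
\rS_p^qf=\Phi(q+1)-\Phi(p+1)+x\bigl(\Psi(q-1)-\Psi(p+1)\bigr).
\]
This includes the case $q=p+2$, in which the second sum in~\eqref{eq:S} is empty.
\end{proof}

From now on $\rS_p^qf$ denotes this polynomial, so that $p$ and $q$ may take arbitrary values.

\section{A polynomial family of benzenoids}\label{sec:family}

Fix integers $m\ge1$ and $N>2m$, and put $J=N-m$.
Our benzenoid consists of $J$ \defi{zones} standing side by side on a \defi{base}.
The first $m$ zones are \defi{caps}, and the other $N-2m$ zones are \defi{towers}.
The parameters are
\[
c_j,d_j\quad(1\le j\le J),\qquad
e_{j,k}\quad(m<j\le J,\ 1\le k\le N),\qquad
a_i,b_i\quad(1\le i\le m).
\]
We collect them in a vector $\mathbf p=(\mathbf c,\mathbf d,\mathbf e,\mathbf a,\mathbf b)$.
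The rows are as follows; see Figure~\ref{fig:family}.

\begin{enumerate}[label=\textup{(\roman*)}]
\item
The base has the row $[c_1+k,d_J-k]$ on level $-k$, for $1\le k\le N-1$.
\item
Cap $i$ has the rows $[c_i,d_i]$, $[c_i+1,d_i-1]$, $[a_i,b_i]$ and $[a_i+1,b_i-1]$ on levels $0,1,2$ and $3$, respectively.
\item
Tower $j$ has the row $[c_j,d_j]$ on level $0$.
For $1\le k\le N$, its row on level $k$ is $[c_j+1,d_j+1+e_{j,k}]$ if $k$ is odd and $[c_j-e_{j,k},d_j]$ if $k$ is even.
\end{enumerate}

We call $\mathbf p$ \defi{admissible} if all its entries are even integers,
\[
d_j-c_j\ge2N,\qquad e_{j,k}\ge0,\qquad a_i\le c_i,\qquad b_i\ge d_i,
\]
and every row of zone $j$ ends strictly to the left of the beginning of every row of zone $j+1$.
In this case, two rows meet only if they are consecutive in the base, are consecutive in a zone, or lie on levels $-1$ and $0$.
Each such pair meets in a path with at least one edge, and these pairs form a tree.
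Hence the union of the rows is a disc, and defines a benzenoid $H(\mathbf p)$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=.38cm,y=.5cm]
\foreach \a/\n/\k in {1/10/-1,2/9/-2}{
 \foreach \i in {1,...,\n}{\draw[fill=gray!15] ({\a+2*\i-2},\k) rectangle ++(2,1);}}
\foreach \a/\n/\k in {0/3/0,1/2/1,-2/5/2,-1/4/3}{
 \foreach \i in {1,...,\n}{\draw[fill=red!20] ({\a+2*\i-2},\k) rectangle ++(2,1);}}
\foreach \a/\n/\k in {16/3/0,17/4/1,14/4/2,17/5/3}{
 \foreach \i in {1,...,\n}{\draw[fill=blue!18] ({\a+2*\i-2},\k) rectangle ++(2,1);}}
\node at (3,4.7) {cap};
\node at (21,4.7) {tower};
\node at (11,-2.7) {base};
\end{tikzpicture}
\caption{A benzenoid $H(\mathbf p)$ with $m=1$ and $N=3$. Each brick is a hexagon.}
\label{fig:family}
\end{figure}

Given $c,d,e_1,\dots,e_N$, define polynomials in $t$ by $g_N=1$ and
\begin{equation}\label{eq:g}
g_{k-1}(t)=
\begin{cases}
\displaystyle\int_t^d g_k(s)\,ds+e_kg_k(d),&k\text{ odd},\\[3mm]
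\displaystyle\int_c^t g_k(s)\,ds+e_kg_k(c),&k\text{ even}.
\end{cases}
\end{equation}
We call $g_0$ the \defi{profile} of these parameters, and write $\pi_j$ for the profile of tower $j$.
Let $\Delta(t_1,\dots,t_N)=\prod_{i<j}(t_j-t_i)$, and define
\begin{equation}\label{eq:V}
\cV(\mathbf c,\mathbf d,\mathbf e):=\int\Delta(t_1,\dots,t_N)\prod_{j=m+1}^J\pi_j(t_{m+j})\,dt_1\cdots dt_N.
\end{equation}
Here $t_{2i}$ runs from $t_{2i-1}$ to $d_i$ and $t_{2i-1}$ runs from $c_i$ to $d_i$ for $i\le m$, while $t_{m+j}$ runs from $c_j$ to $d_j$ for $j>m$.
All integrals are oriented, so $\cV$ is a polynomial.
Finally, put
\[
E=\binom N2+N+N(N-2m),\qquad D=E+4m.
\]

The following theorem is the goal of this section.
Its proof occupies the next three subsections.

\begin{thm}\label{thm:family}
There is a polynomial $\cZ(\mathbf p)$ over $\QQ(x)$, of total degree at most $D$, with the following properties.
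\begin{enumerate}[label=\textup{(\roman*)}]
\item
For every admissible $\mathbf p$, we have $\cZ(\mathbf p)=ZZ(H(\mathbf p),x)$.
\item
Suppose that $x\ne-1$, and set $h_*=3-(x+4)/y$. Then
\begin{equation}\label{eq:extraction}
\bigl[\lambda^{2m}n^E\bigr]\,
\cZ\bigl(n\mathbf c,n\mathbf d,n\mathbf e,-2\lambda\mathbf 1,(2h_*-2\lambda)\mathbf 1\bigr)
=\kappa\,\cV(\mathbf c,\mathbf d,\mathbf e),
\end{equation}
where $\mathbf 1=(1,\dots,1)$ and
\[
\kappa=\left(\frac{xy^2}2\right)^m\left(\frac y2\right)^E\prod_{k=1}^{N-1}\frac1{k!}.
\]
\end{enumerate}
\end{thm}

We first determine the number of rods in each row.

\begin{lem}\label{lem:counts}
Let $\mathbf p$ be admissible.
Every rod system of $H(\mathbf p)$ has one rod in each row of a tower, $2,1,2,1$ rods on the levels $0,1,2,3$ of a cap, and $N-k$ rods on level $-k$.
In a tower, a rod on an even level lies to the left of the rods on the adjacent levels of that tower.
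\end{lem}

\begin{proof}
The top track of a zone has odd order and meets only one level.
By Lemma~\ref{lem:rods}, it therefore carries exactly one rod.
We proceed downward, using the same lemma on each track.

On a track between two rows of a tower, the left end belongs to the even level and the right end to the odd level.
Hence the two rows have equally many rods, and the rod on the even level comes first.
On a track between two rows of a cap, both ends belong to the even level, which therefore has one rod more than the odd level.

Thus level $0$ has $2m+(N-2m)=N$ rods.
On the track above each row of the base, both ends belong to the upper level.
So the number of rods drops by one at each step, and the lowest row has one rod, as its bottom track requires.
\end{proof}

Once the rods on level $0$ are fixed, the rods of the base and those in the upper rows of the different zones can be chosen independently.

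\subsection{The base and the towers}

Define $F_1=1$ and
\[
F_{k+1}(l_1,r_1,\dots,l_{k+1},r_{k+1})=\rS_{r_1}^{l_2}\,\rS_{r_2}^{l_3}\cdots\rS_{r_k}^{l_{k+1}}F_k,
\]
where the $i$th operator acts on the $i$th pair of variables of $F_k$.

\begin{lem}\label{lem:base}
If the rods on level $0$ are $[l_1,r_1],\dots,[l_N,r_N]$, from left to right, then the total weight of the choices of rods in the base is $F_N(l_1,r_1,\dots,l_N,r_N)$.
This polynomial has degree at most $\binom N2$.
At $l_i=r_i=t_i$, its homogeneous part of degree $\binom N2$ equals
\[
\left(\frac y2\right)^{\binom N2}\Delta(t_1,\dots,t_N)\prod_{k=1}^{N-1}\frac1{k!}.
\]
\end{lem}

\begin{proof}
On each level of the base, one rod must be chosen between each two consecutive rods of the level above.
Consecutive rods on one level satisfy $l_{i+1}-r_i\ge2$, so~\eqref{eq:S} applies.
By induction, a rod chosen in this way on level $-k$ automatically lies in $[c_1+k,d_J-k]$.
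This proves the first assertion.
The others follow from Lemma~\ref{lem:S} and the classical identity
\[
\int_{t_1}^{t_2}\cdots\int_{t_k}^{t_{k+1}}\Delta(s_1,\dots,s_k)\,ds_k\cdots ds_1=\frac1{k!}\Delta(t_1,\dots,t_{k+1}),
\]
which is obtained by integrating the Vandermonde determinant column by column.
\end{proof}

\begin{lem}\label{lem:tower}
Consider a tower with parameters $c,d,e_1,\dots,e_N$, whose rod on level $0$ is $[l,r]$.
The total weight of the choices of its other rods is a polynomial $G_0(r)$ in $r,c,d,e_1,\dots,e_N$ of total degree at most $N$.
Its homogeneous part of degree $N$ is $(y/2)^Ng_0(r)$.
\end{lem}

\begin{proof}
Let $G_k$ be the total weight of the choices above level $k$, given the rod $[l,r]$ on level $k$.
Thus $G_N=1$.
By Lemma~\ref{lem:counts}, $G_k$ depends only on $\max(r,c)$ if $k$ is even, and only on $\min(l,d+1)$ if $k$ is odd.

Let $k$ be odd.
Each left end $l\le d-1$ on level $k$ belongs to one short and one long rod, of total weight $y$.
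The rods with $l\ge d+1$ have total weight $1+ye_k/2$.
Hence, for even $r$ with $c\le r\le d$,
\[
G_{k-1}(r)=y\sum_{l=r+1,\,r+3,\dots,\,d-1}G_k(l)+\left(1+\frac{ye_k}2\right)G_k(d+1).
\]
Similarly, for even $k\ge2$ and odd $l$ with $c+1\le l\le d+1$,
\[
G_{k-1}(l)=y\sum_{r=c+2,\,c+4,\dots,\,l-1}G_k(r)+\left(1+\frac{ye_k}2\right)G_k(c).
\]
These sums telescope as in Lemma~\ref{lem:S}, including when they are empty.
By downward induction, $G_k$ agrees on the stated range with a polynomial of total degree at most $N-k$.
Comparing with~\eqref{eq:g}, we see that its part of degree $N-k$ is $(y/2)^{N-k}g_k$.
\end{proof}

\subsection{The caps}

Here we need an exact count, since the leading term is to be cancelled.
Consider a cap with parameters $a,b,c,d$, whose rod on level $1$ is $[l,r]$.
Put
\[
h=\frac{b-a}2,\qquad
\eta=\frac{r-l}2,\qquad
P=1+\frac{y(l-1-a)}2,\qquad
Q=1+\frac{y(b-r-1)}2.
\]
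Thus $\eta=0$ for a short rod and $\eta=1$ for a long rod.

\begin{lem}\label{lem:cap}
The total weight of the choices of rods on levels $2$ and $3$ of the cap is
\begin{equation}\label{eq:w}
w(l,r)=\frac12PQ\bigl(4+y(h-3+\eta)\bigr)+\frac x2(P+Q).
\end{equation}
\end{lem}

\begin{proof}
Set $I=(l-1-a)/2$ and $I'=(b-r-1)/2$.
The left rod on level $2$ ends at $l-1-2i$ for some $0\le i\le I$.
The total weight $\mu_i$ of the rods with this right end is $y$ if $i<I$ and $1$ if $i=I$.
Therefore
\[
\sum_i\mu_i=P,\qquad
y\sum_ii\mu_i=y^2\binom I2+yI=\frac{P^2-yP+x}2.
\]
The right rod on level $2$ begins at $r+1+2i'$ with $0\le i'\le I'$, and the same formulas hold with $Q$ in place of $P$.
The rod on level $3$ lies between these two rods, and its choices have total weight $1+y(\eta+i+i')$.
Summing over $i$ and $i'$ gives
\[
\begin{aligned}
2w&=2(1+y\eta)PQ+Q(P^2-yP+x)+P(Q^2-yQ+x)\\
&=PQ(2+2y\eta-2y+P+Q)+x(P+Q).
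\end{aligned}
\]
Since $P+Q=2+y(h-1-\eta)$, this is~\eqref{eq:w}.
\end{proof}

\begin{exm}
Take $[a,b]=[0,4]$ and the row $[1,3]$ on level $1$.
Levels $1$, $2$ and $3$ then form pyrene.
Formula~\eqref{eq:w} gives $1+2y$ for each of the two short rods and $1+y$ for the long rod.
The total is $2(1+2y)+x(1+y)=x^2+6x+6$, the Zhang-Zhang polynomial of pyrene.
\end{exm}

If the two rods of the cap on level $0$ are $[l_1,r_1]$ and $[l_2,r_2]$, the total weight of its upper three levels is
\[
W(r_1,l_2):=\rS_{r_1}^{l_2}w.
\]
This is a polynomial in $r_1,l_2,a,b$ of total degree at most $4$.
The next lemma is the central step of the paper.

\begin{lem}\label{lem:cancel}
Suppose that $x\ne-1$, and substitute $a=-2\lambda$ and $b=2h_*-2\lambda$.
Then $W$ has degree at most $2$ in $\lambda$, and
\[
[\lambda^2]\,W(r_1,l_2)=\frac{xy^2}2.
\]
In particular, this coefficient does not depend on the rods.
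\end{lem}

\begin{proof}
After the substitution, $h=h_*$, and both $P-y\lambda$ and $Q+y\lambda$ are independent of $\lambda$.
Since $4+y(h_*-3)=-x$, formula~\eqref{eq:w} has degree at most $2$ in $\lambda$, and
\[
[\lambda^2]\,w=\frac{y^2}2(x-y\eta)=
\begin{cases}
xy^2/2,&\eta=0,\\
-y^2/2,&\eta=1.
\end{cases}
\]
There are $\gamma=(l_2-r_1)/2$ short rods and $\gamma-1$ long rods between $r_1$ and $l_2$.
Hence
\[
[\lambda^2]\,W=\gamma\cdot\frac{xy^2}2-x(\gamma-1)\cdot\frac{y^2}2=\frac{xy^2}2.\qedhere
\]
\end{proof}

For any other value of $h$, the coefficient of $\lambda^2$ grows linearly with $l_2-r_1$.
Such a factor is itself a $2\times2$ Vandermonde determinant to leading order.
The constant left by the choice $h=h_*$ is symmetric in the two rods, and this is what takes us outside the class of determinants.

\subsection{The leading coefficient}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
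Form the product of $F_N$, the $m$ cap polynomials $W$, and the $N-2m$ tower polynomials $G_0$.
By Lemmas~\ref{lem:rods} and~\ref{lem:counts}--\ref{lem:cap}, its weighted sum over the rods on level $0$ is $ZZ(H(\mathbf p),x)$.

For tower $j$, this sum is the operator $\rS_{c_j-1}^{d_j+1}$.
For cap $i$, the first rod lies in $[c_i,d_i-2]$ and the second lies in $[r_{2i-1}+2,d_i]$.
So the sum is
\[
\rS_{c_i-1}^{d_i-1}\,\rS_{r_{2i-1}+1}^{d_i+1},
\]
where the inner operator acts on the second rod.
For admissible $\mathbf p$, the limits of every operator differ by a positive even integer.
Define $\cZ$ by applying these operators in their polynomial form.
Then (i) holds, and Lemma~\ref{lem:S} gives
\[
\deg\cZ\le\binom N2+4m+N(N-2m)+N=D.
\]

Let $\cY(\mathbf c,\mathbf d,\mathbf e)$ be defined in the same way, with every $W$ replaced by $1$.
The parameters $\mathbf a$ and $\mathbf b$ occur only in the factors $W$, and the operators are linear.
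Hence, after the substitution in~\eqref{eq:extraction}, Lemma~\ref{lem:cancel} shows that the coefficient of $\lambda^{2m}$ is
\[
\left(\frac{xy^2}2\right)^m\cY(n\mathbf c,n\mathbf d,n\mathbf e).
\]
By Lemmas~\ref{lem:S}, \ref{lem:base} and~\ref{lem:tower}, $\cY$ has total degree at most $E$, and its homogeneous part of degree $E$ is $(y/2)^E\,\cV/\prod_{k<N}k!$.
Taking the coefficient of $n^E$ proves (ii).
\end{proof}

\section{Determinantal integrals}\label{sec:integrals}

Throughout this section, assume that $x\notin\{0,-1\}$, so that $\kappa\ne0$.
Our algorithms may call an oracle returning $ZZ(H,x)$ for any benzenoid $H$.
The integers $m$ and $N$ are given in unary, and all rational numbers in binary.

\subsection{Evaluation at rational lengths}

The oracle gives $\cZ(\mathbf p)$ directly only when $\mathbf p$ is admissible and its entries are small.
Both restrictions can be removed.

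\begin{prop}\label{prop:evaluation}
For every rational vector $\mathbf p$, the number $\cZ(\mathbf p)$ can be computed in polynomial time with the oracle.
\end{prop}

\begin{proof}
See Appendix~\ref{app:evaluation}.
\end{proof}

\begin{cor}\label{cor:V}
For all rational $\mathbf c,\mathbf d,\mathbf e$, the number $\cV(\mathbf c,\mathbf d,\mathbf e)$ can be computed in polynomial time with the oracle.
\end{cor}

\begin{proof}
The expression $\cZ(n\mathbf c,n\mathbf d,n\mathbf e,-2\lambda\mathbf 1,(2h-2\lambda)\mathbf 1)$ is a polynomial in $n,\lambda,h$ of degree at most $D$.
Evaluate it on $\{0,1,\dots,D\}^3$ by Proposition~\ref{prop:evaluation}, and interpolate.
Then substitute $h=h_*$, take the coefficient of $\lambda^{2m}n^E$, and divide by $\kappa$.
By~\eqref{eq:extraction}, the result is $\cV(\mathbf c,\mathbf d,\mathbf e)$.
\end{proof}

\subsection{Prescribing the profile of a tower}

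The lengths $e_k$ act as constants of integration in~\eqref{eq:g}.
This allows us to realize almost any polynomial as a profile.

\begin{lem}\label{lem:profile}
Let $g\in\QQ[t]$ have degree $N$, and suppose that $g^{(k)}(1)g^{(k)}(-1)\ne0$ for $1\le k\le N$.
In polynomial time one can find rational numbers $e_1,\dots,e_N$ and $\rho\ne0$ such that the profile with $c=-1$ and $d=1$ is $g/\rho$.
\end{lem}

\begin{proof}
Put $\gamma_0=g$ and $\gamma_k=(-1)^k\gamma_{k-1}'$.
Then $\rho=\gamma_N$ is a nonzero constant.
Set
\[
e_k=\frac{\gamma_{k-1}(1)}{\gamma_k(1)}\quad(k\text{ odd}),\qquad
e_k=\frac{\gamma_{k-1}(-1)}{\gamma_k(-1)}\quad(k\text{ even}).
\]
By the fundamental theorem of calculus, the polynomials $\gamma_k/\rho$ satisfy~\eqref{eq:g}.
\end{proof}

Write $\langle f,g\rangle=\int_{-1}^1fg$, and let $L_k$ be the Legendre polynomial of degree $k$.
We use the following standard facts~\cite{Szego75}.
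The polynomial $L_k$ has rational coefficients and the parity of $k$, all its zeros lie in $(-1,1)$, and
\begin{equation}\label{eq:legendre}
\langle L_j,L_k\rangle=\frac2{2k+1}\,\delta_{jk}.
\end{equation}
By Rolle's theorem, $L_N^{(k)}(\pm1)\ne0$ for $0\le k\le N$.

For polynomials $f_1,\dots,f_{2m}$ and numbers $c_i,d_i$ with $1\le i\le m$, define
\begin{equation}\label{eq:I}
\mathcal I:=\int\det\bigl(f_\alpha(t_\beta)\bigr)_{\alpha,\beta=1}^{2m}\,dt_1\cdots dt_{2m},
\end{equation}
where $t_{2i}$ runs from $t_{2i-1}$ to $d_i$ and $t_{2i-1}$ runs from $c_i$ to $d_i$.

\begin{thm}\label{thm:integral}
Given $f_1,\dots,f_{2m}\in\QQ[t]$ as lists of coefficients, and rational numbers $c_i,d_i$, the integral $\mathcal I$ can be computed in polynomial time with the oracle.
\end{thm}

\begin{proof}
If the $f_\alpha$ are linearly dependent, then $\mathcal I=0$.
Assume that they are independent, and let $N$ be the least integer exceeding both $2m$ and all their degrees.
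In the space of polynomials of degree less than $N$, compute a rational basis $\psi_1,\dots,\psi_{N-2m}$ of the orthogon complement of $f_1,\dots,f_{2m}$.
Together with the $f_\alpha$, it forms a basis of that space.
Let $\theta\ne0$ be the determinant of this basis with respect to $1,t,\dots,t^{N-1}$.

For each $j$, choose $M_j\in\{1,\dots,2N+1\}$ such that $\psi_j+M_jL_N$ satisfies the hypothesis of Lemma~\ref{lem:profile}.
This is possible because each of the $2N$ conditions excludes at most one value.
Give tower $m+j$ the parameters $c_{m+j}=-1$ and $d_{m+j}=1$, and choose its remaining parameters so that
\[
\pi_{m+j}=(\psi_j+M_jL_N)/\rho_j,\qquad\rho_j\ne0.
\]
Since $L_N$ is orthogonal to every polynomial of smaller degree,
\begin{equation}\label{eq:orth}
\langle f_\alpha,\pi_{m+j}\rangle=0,\qquad
\langle\psi_k,\pi_{m+j}\rangle=\langle\psi_k,\psi_j\rangle/\rho_j.
\end{equation}

Now $\theta\Delta(t_1,\dots,t_N)$ is the determinant whose rows correspond to $f_1,\dots,f_{2m}$, $\psi_1,\dots,\psi_{N-2m}$ and whose $\beta$th column contains their values at $t_\beta$.
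In~\eqref{eq:V}, integrate its last $N-2m$ columns against the profiles.
By~\eqref{eq:orth}, the resulting matrix is block triangular.
Therefore
\[
\theta\,\cV(\mathbf c,\mathbf d,\mathbf e)=\frac{\det\bigl(\langle\psi_k,\psi_j\rangle\bigr)}{\rho_1\cdots\rho_{N-2m}}\;\mathcal I.
\]
The Gram determinant is nonzero, so Corollary~\ref{cor:V} determines $\mathcal I$.
All auxiliary numbers are obtained by rational linear algebra on data of polynomial size.
\end{proof}

\section{The permanent and the John-Sachs problem}\label{sec:permanent}

\subsection{An integral formula for the permanent}

For polynomials $f$ and $g$, put
\[
\omega(f,g):=\iint_{-1<s<t<1}\bigl(f(s)g(t)-f(t)g(s)\bigr)\,ds\,dt.
\]
For $1\le j\le m$, define
\[
u_j=L_{2j-1}',\qquad v_j=\frac{4j-1}4L_{2j-1}.
\]

\begin{lem}\label{lem:symplectic}
For all $j$ and $k$, we have $\omega(u_j,u_k)=\omega(v_j,v_k)=0$ and $\omega(u_j,v_k)=\delta_{jk}$.
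\end{lem}

\begin{proof}
If $F'=f$, then
\[
\omega(f,g)=\int_{-1}^1\bigl(2F(t)-F(1)-F(-1)\bigr)g(t)\,dt.
\]
When $f$ and $g$ are both even or both odd, the integrand is odd.
This proves the first two identities.
For $f=u_j$, take $F=L_{2j-1}$, which is odd.
Then $\omega(u_j,v_k)=2\langle L_{2j-1},v_k\rangle=\delta_{jk}$ by~\eqref{eq:legendre}.
\end{proof}

Let $A=(A_{ij})$ be an $m\times m$ matrix with entries in $\{0,1\}$.
For $1\le i\le m$, set
\[
\chi_i(t)=\prod_{k\in[m]\setminus\{i\}}\left(\frac{t-k}{i-k}\right)^{2m}.
\]
For $\varepsilon\ne0$ and $1\le j\le m$, define
\[
f_{2j-1}(t)=\sum_{i=1}^mA_{ij}\,\chi_i(t)\,u_j\!\left(\frac{t-i}\varepsilon\right),\qquad
f_{2j}(t)=\sum_{i=1}^m\chi_i(t)\,v_j\!\left(\frac{t-i}\varepsilon\right).
\]
These polynomials have degree less than $2m^2$.
Let $\mathcal I(\varepsilon)$ be the integral~\eqref{eq:I} for these polynomials, with $c_i=i-\varepsilon$ and $d_i=i+\varepsilon$.

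\begin{prop}\label{prop:permanent}
The function $\varepsilon^{-2m}\mathcal I(\varepsilon)$ agrees with a polynomial in $\varepsilon$ of degree less than $4m^3$.
Its constant term is $\per A$.
\end{prop}

\begin{proof}
Put $f_{\alpha,i}(s)=f_\alpha(i+\varepsilon s)$.
If $k\ne i$, then $\chi_k(i+\varepsilon s)$ is divisible by $\varepsilon^{2m}$, whereas $u_j$ and $v_j$ have degree at most $2m-1$.
Hence the summand of $f_{\alpha,i}$ indexed by $k$ is a polynomial in $s$ and $\varepsilon$ that is divisible by $\varepsilon$.
Since $\chi_i(i)=1$, it follows that $f_{\alpha,i}$ is a polynomial in $s$ and $\varepsilon$ satisfying
\begin{equation}\label{eq:limit}
f_{2j-1,i}\big|_{\varepsilon=0}=A_{ij}u_j,\qquad
f_{2j,i}\big|_{\varepsilon=0}=v_j.
\end{equation}
Its degree in $\varepsilon$ is at most $2m(m-1)$.

Let $\mathsf e_1,\dots,\mathsf e_{2m}$ be the standard basis of $\mathbb R^{2m}$.
Write the determinant in~\eqref{eq:I} as the exterior product of its columns.
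Substitute $t=i+\varepsilon s$ in the columns $2i-1$ and $2i$, and integrate each such pair of columns.
This gives
\[
\varepsilon^{-2m}\mathcal I(\varepsilon)\;\mathsf e_1\wedge\dots\wedge\mathsf e_{2m}
=\bigwedge_{i=1}^m\ \sum_{\alpha<\beta}\omega(f_{\alpha,i},f_{\beta,i})\,\mathsf e_\alpha\wedge\mathsf e_\beta.
\]
The right-hand side is a polynomial in $\varepsilon$ of degree at most $4m^2(m-1)$.
By~\eqref{eq:limit} and Lemma~\ref{lem:symplectic}, its value at $\varepsilon=0$ is
\[
\bigwedge_{i=1}^m\ \sum_{j=1}^mA_{ij}\,\mathsf e_{2j-1}\wedge\mathsf e_{2j}.
\]
The $2$-forms $\mathsf e_{2j-1}\wedge\mathsf e_{2j}$ commute with one another and have square zero.
Consequently, this product equals $(\per A)\,\mathsf e_1\wedge\dots\wedge\mathsf e_{2m}$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The number $ZZ(H,0)$ is given by the John-Sachs determinant~\cite{JS85}.
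If $H$ has no Kekul\'e structure, then $ZZ(H,x)=0$.
Otherwise $ZZ(H,-1)=1$; see~\cite{ZZ00,ZSS13}.
This proves the first assertion.

Now let $x\notin\{0,-1\}$, and let $A$ be an $m\times m$ matrix with entries in $\{0,1\}$.
By Theorem~\ref{thm:integral}, the numbers $\mathcal I(\varepsilon)$ for $\varepsilon=1,2,\dots,4m^3$ can be computed in polynomial time with the oracle.
By Proposition~\ref{prop:permanent}, interpolation then yields $\per A$.
Since computing this permanent is $\sharpP$-complete~\cite{Valiant79}, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:JS}]
A Clar cover can be recognized in polynomial time.
Hence both $ZZ(H,1)$ and the function $(H,r)\mapsto z(H,r)$ belong to $\sharpP$.
Statement (i) is therefore the case $x=1$ of Theorem~\ref{thm:main}.

Suppose that the algorithm in (ii) exists.
Substituting $x=1$ in its output and taking the determinant counts the Clar covers in polynomial time, so $\FP=\sharpP$ by (i).
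Conversely, if $\FP=\sharpP$, then all the coefficients $z(H,r)$ can be computed in polynomial time, and a $1\times1$ matrix suffices.
\end{proof}

\begin{rem}
Unless $\FP=\sharpP$, the same argument excludes an efficiently computable determinant or Pfaffian for $ZZ(H,x)$ at any single algebraic point $x\ne0,-1$.
Our results do not exclude formulas for special families, such as the flakes $O(\ell,m,n)$.
They also leave open the complexity of computing the leading coefficient of $ZZ(H,x)$, and of approximating $ZZ(H,1)$.
\end{rem}

\appendix
\section{Evaluation by the Chinese remainder theorem}\label{app:evaluation}

\begin{proof}[Proof of Proposition~\ref{prop:evaluation}]
The argument has three steps.
We first choose coordinates in which every nonnegative integer vector is admissible.
We then bound the coefficients of $\cZ$ in these coordinates.
Finally, we replace a rational point by small nonnegative integer points, one for each of several primes.

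\medskip
\noindent\textbf{Step 1. Coordinates.}

Call the quantities $e_{j,k}$, $c_i-a_i$ and $b_i-d_i$ the \defi{overhangs}, and let $\sigma$ be their sum.
Let $\tau=(\tau_1,\dots,\tau_s)$ consist of the halves of the overhangs, together with the halves of
\[
c_1,\qquad d_j-c_j-2N\quad(1\le j\le J),\qquad c_{j+1}-d_j-\sigma-4\quad(1\le j<J).
\]
The map $\mathbf p\mapsto\tau$ is an invertible affine map over $\QQ$, and $s$ is bounded by a polynomial in $N$.
If $\tau$ has nonnegative integer entries, then $\mathbf p$ is admissible, because the gaps between the zones exceed all overhangs together.
Moreover, the size of $H(\mathbf p)$ is then bounded by a polynomial in $N$ and $|\tau|=\sum_i\tau_i$.

\medskip
\noindent\textbf{Step 2. The size of the coefficients.}

Choose a positive integer $q$ such that $\xi=qx$ is an algebraic integer, and use the powers of $\xi$ as a basis of $\QQ(x)$.
Let $Z(\tau)$ be one coordinate of $q^D\cZ(\mathbf p)$ in this basis.
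It is a polynomial over $\QQ$ of degree at most $D$.
It suffices to evaluate each such $Z$.

By Lemma~\ref{lem:counts}, every rod system has exactly $D$ rods.
Hence, for nonnegative integer vectors $\tau$,
\[
q^D\cZ(\mathbf p)=\sum_{r=0}^Dz(H(\mathbf p),r)\,q^{D-r}\xi^r,
\]
and $Z(\tau)$ is an integer.
If also $|\tau|\le D$, its bit length is bounded by a polynomial in $N$, since a graph with $v$ edges has at most $2^v$ spanning subgraphs.

Newton's interpolation formula reads
\[
Z(\tau)=\sum_{|\alpha|\le D}z_\alpha\prod_{i=1}^s\binom{\tau_i}{\alpha_i},
\qquad
z_\alpha=\sum_{0\le\beta\le\alpha}(-1)^{|\alpha|-|\beta|}Z(\beta)\prod_{i=1}^s\binom{\alpha_i}{\beta_i}.
\]
The $z_\alpha$ are integers of polynomial bit length, and there are at most $(s+1)^D$ of them.
Since $\prod_i\alpha_i!$ divides $D!$, the polynomial $D!\,Z$ has integer coefficients.
The sum of their absolute values has bit length bounded by a fixed polynomial in $N$.

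\medskip
\noindent\textbf{Step 3. Reduction modulo primes.}

Let $\tau$ be a rational vector, and let $\delta$ be a common denominator of its entries.
By Step~2, the number
\[
T=\delta^D\,D!\,Z(\tau)
\]
is an integer, and $|T|<2^B$ for a known $B$ that is polynomial in the size of the input.

Let $p$ be a prime not dividing $\delta$.
Choose $\tau'\in\{0,1,\dots,p-1\}^s$ with $\delta\tau'\equiv\delta\tau\pmod p$.
Since $D!\,Z$ has integer coefficients and degree at most $D$,
\[
T\equiv\delta^D\,D!\,Z(\tau')\pmod p.
\]
By Step~1, the oracle supplies $Z(\tau')$ from a benzenoid whose size is polynomial in $N$ and $p$.

At most $\log_2\delta$ primes divide $\delta$.
Hence the first $B+1$ primes not dividing $\delta$ are bounded by a polynomial in the size of the input.
Their product exceeds $2|T|$, so the Chinese remainder theorem recovers $T$, and therefore $Z(\tau)$.
\end{proof}

\end{document}
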